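\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\xhdr}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}

\begin{document}

\title{The Price of Not Knowing Yourself:\\ Learning in Time-Inconsistent Planning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A present-biased agent who is unaware of her bias can pay exponentially more than necessary to complete a task, while one who understands it perfectly loses only a constant factor. Existing worst-case bounds hold the agent's view of herself fixed, however often experience contradicts it.

We determine what happens when she can doubt herself and learn. First, if her bias never exceeds $b$ and her beliefs about herself give the truth a weight of $1/M$, then on every task graph she pays in expectation at most $bM^{1-1/b}$ times the optimum. This bound is exact. Second, suppose her daily bias is drawn from an unknown distribution with mean $\bar b$, and she learns this distribution with log-loss regret $\lambda\ln n$ over $n$ days. Then her worst-case cost ratio, over all task graphs and equilibria, is $n^{\lambda(1-1/\bar b)+o(1)}$. The proof shows that a task graph acts as a gambler who bets against the agent's forecasts of herself under a drawdown constraint. Finally, accurate beliefs alone give no such protection: an agent who makes the same forecasts as a Bayesian, but does not anticipate revising them, can again be made to pay exponentially.
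\end{abstract}

\section{Introduction}

People who put off a task often expect to do better tomorrow. How much the delay costs them depends on the strength of the temptation, and it depends even more on how long this expectation survives. Since the work of Strotz \cite{strotz} and of O'Donoghue and Rabin \cite{or99,or01}, the theory of present bias has been organized around two extremes. A {\em naive} agent believes that her future selves will be unbiased, and a {\em sophisticated} agent knows exactly how they will behave.

Kleinberg and Oren \cite{ko} made it possible to measure the distance between these extremes over all tasks at once. They represent a task as a graph in which the agent must find a path, inflating the cost of the next edge by a factor $b>1$. The {\em cost ratio} compares what she pays with the cost of a shortest path. For a naive agent the ratio can be exponential in the length of the task, and the graphs responsible for this contain large fan minors \cite{ko,tang}. Kleinberg, Oren and Raghavan \cite{kor} showed that for a sophisticated agent it is at most $b$. They also found that nothing seems to lie in between: any fixed underestimate of the bias, however slight, brings back the exponential. Gravin, Immorlica, Lucier and Pountourakis \cite{gilp} determined the worst case for a naive agent whose bias is drawn afresh each day.

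In all these results the agent's opinion of herself never changes. The exponential lower bounds need her to be wrong about herself day after day, and to learn nothing from it.

\xhdr{A Basic Example}
A student must write a report on one of the next $n$ days, and the effort required grows as her memory of the material fades. On a {\em good} day she judges effort correctly, and on a {\em bad} day she counts today's effort twice. Suppose that in fact every day is bad.

If she is sure that tomorrow will be good, she keeps postponing even when the effort almost doubles each day, and she ends up paying about $2^{n-1}$ times the optimum. If she is sure that tomorrow will be bad, she pays at most twice the optimum. Now suppose she does not know how often good days occur, and starts from a uniform prior on their frequency. After $i$ bad days she gives tomorrow a chance of $1/(i+2)$ of being good. She remains too optimistic forever, so she can still be strung along. But we will see that this works only if the effort on day $i$ is $O(\sqrt i)$, and that on no task of any shape is her cost ratio worse than $\Theta(\sqrt n)$.

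\xhdr{Learning About One's Own Bias}
Economists have studied whether learning of this kind leads to sophistication. Ali \cite{ali} gives necessary and sufficient conditions for a Bayesian agent to become sophisticated in the limit. Christensen and Murooka \cite{cm} show that an agent may procrastinate on the learning itself, and Heidhues, K\H{o}szegi and Strack \cite{hks} study an agent who misreads the evidence. Our question is how much the agent can lose while she is learning. To our knowledge, no worst-case bound over task graphs has been known for such an agent.

\xhdr{The present work: Self-models}
We give the agent a {\em self-model}, which is an arbitrary rule for forecasting tomorrow's bias from the biases she has experienced so far. She plans optimally given this model, knowing that her future selves will do the same. The agents of \cite{ko,kor,gilp} are those whose forecast is a fixed point mass.

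\xhdr{Overview of Results}
We answer three questions.
\begin{enumerate}
\item How much self-knowledge is needed to rule out exponential waste?
\item How does the waste depend on the speed at which the agent learns?
\item Is it enough that her beliefs become accurate?
\end{enumerate}

For the first question, very little is needed. Suppose that no sequence of biases is more than $M$ times as likely in truth as the agent believes. Then her cost ratio is at most $bM^{1-1/b}$, and this cannot be improved for any $b$ or $M$ (Theorem \ref{thm:grain}). For example, an agent with $b=2$ who gives the truth about herself a weight of one percent never pays more than $20$ times the optimum, however long the task. When the true bias is constant and the agent believes only in good and bad days, we give an exact formula for every self-model and every horizon (Theorem \ref{thm:exact}).

The second question leads to the main result (Theorem \ref{thm:main}). Let the daily bias be drawn from a distribution with mean $\bar b$, which the agent learns with log-loss regret $\lambda\ln n$. Then her worst-case cost ratio is
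\[
n^{\lambda\,(1-1/\bar b)+o(1)} .
\]
The exponent is the product of a statistical quantity and a behavioral one, and nothing else about the agent affects it. A Bayesian with a smooth prior over $k$ bias levels has $\lambda=(k-1)/2$, and for almost every distribution no learner does better. The upper bound holds in every equilibrium among the agent's selves. The lower bound holds in the worst equilibrium, and it holds in every equilibrium once the forecasts are perturbed by an arbitrarily small amount.

For the third question, the answer is no. Consider an agent who updates an estimate of her bias distribution each day and plans as though the estimate were final. Her cost ratio is exponential, no matter how fast the estimate converges (Theorem \ref{thm:plugin}). If the student above reasons this way, with the same forecasts $1/(i+2)$, her ratio goes from $\Theta(\sqrt n)$ back to $2^{n-o(n)}$.

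These results come from viewing the agent's forecast of her total cost as the wealth of a gambler. Under her own beliefs the forecast is a martingale, so it grows only through bets against those beliefs. It also cannot fall far below its previous peak, since an option she has passed up is gone for good. Investment under such a {\em drawdown constraint} is well studied. The constraint scales down the growth rate by a fixed factor, and optimal strategies are given by Az\'ema--Yor processes \cite{ay,gz,co,kop}; Dawid et al.\ \cite{dawid} use related strategies to bet against forecasts. Our potential function and betting strategy are adapted from that work. What has to be shown here is that task graphs obey this constraint, with a floor set by the mean bias, and that they can carry out the optimal bet against an agent who sees it coming.

\section{The Model}

A {\em task graph} is a directed acyclic graph with non-negative edge costs $c(e)$, a start node $s$ and a target $t$, in which every node lies on an $s$-$t$ path. Its {\em depth} is the largest number of edges on such a path. We write $d(v)$ for the cost of a shortest $v$-$t$ path, and we assume $d(s)>0$. The agent traverses one edge per day. As in \cite{gilp}, we measure the size of a task by its depth, so our upper bounds also hold in terms of the number of nodes.

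Each day has a {\em level} $j\in\{1,\dots,k\}$, with $k\ge2$, and on a day of level $j$ the agent's bias is $b_j$. Here $1\le b_1<\dots<b_k=b$. A {\em history} $h$ is a finite sequence of levels. We write $h_i$ for the history of the first $i$ days and $hj$ for $h$ followed by $j$. The levels are generated by a {\em true process} $P$.

\xhdr{Self-models and equilibria}
A {\em self-model} $Q$ assigns to every history $h$ a {\em forecast} $Q(\cdot\mid h)$, which is a distribution over the next day's level. The forecast is defined even after histories that the agent had thought impossible. Multiplying forecasts gives a probability $Q(h)$ for each history, and conditional expectations $\E_Q[\,\cdot\mid h]$.

A {\em strategy} chooses the next edge as a function of the route so far and the history, including today's level. Given a strategy, let $V(v,h)$ be the $Q$-expected cost of the rest of the walk for an agent who is at $v$ after history $h$ and has not yet seen the next level. (This may also depend on the route to $v$, which we suppress.) The strategy is an {\em equilibrium} if, at every $v$ and $h$ and for every next level $j$, it chooses an edge $(v,w)$ minimizing
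\[
b_j\,c(v,w)+V(w,hj).
\]
Equilibria exist by backward induction, and they differ only through how ties are broken. The {\em worst-case cost ratio} is
\[
R_n(P,Q)=\sup\ \frac{\E_P[\text{total cost}]}{d(s)},
\]
where the supremum is over task graphs of depth at most $n$ and their equilibria. So the agent plans with $Q$ and pays according to $P$.

If every forecast is a point mass on bias $1$, then $V(v,h)=d(v)$, and we have the naive agent of \cite{ko} or, when $P$ is random, of \cite{gilp}. A point mass on another bias gives the partially naive and sophisticated agents of \cite{kor}. A {\em Bayesian} agent believes that the levels are independent draws from an unknown distribution $\phi$. She has a prior $\pi$ over $\phi$, and her forecast is the posterior mean. (After a history of probability zero, let her start again from $\pi$.)

\xhdr{Two processes}
Fix a graph of depth at most $n$ and an equilibrium, and scale the costs so that $d(s)=1$. Let $v_i$ be the agent's node after $i$ days, where she stays at $t$ once she arrives, and let $Y_i$ be the cost paid so far. Define
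\[
X_i=Y_i+V(v_i,h_i),\qquad D_i=Y_i+d(v_i).
\]
Thus $X_i$ is the total she expects to pay, and $D_i$ is the least total still possible. Both equal her actual total when $i=n$. Let $m(h)$ be the supremum, over the days after $h$, of the $Q$-expected bias on that day given $h$.

\begin{lemma}\label{lem:basic}
Under $Q$, the process $X$ is a martingale. The process $D$ is non-decreasing, with $D_0=1$. For every history,
\[
D_i\le X_i\le m(h_i)\,D_i\qquad\text{and}\qquad X_i\le b\,D_{i-1}.
\]
\end{lemma}

\begin{proof}
The martingale property follows from the definition of $V$. The monotonicity of $D$ and the bound $D_i\le X_i$ follow from the definition of $d$. For the rest we extend an induction from \cite{kor}. Let $(v,w')$ begin a shortest $v$-$t$ path, and let $(v,w)$ be the edge chosen at level $j$. Since $b_j\ge1$,
\begin{equation}\label{eq:choice}
c(v,w)+V(w,hj)\le b_j\,c(v,w')+V(w',hj).
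\end{equation}
Averaging over $j$ and iterating along the shortest path bounds $V(v,h)$ by the sum of that path's edge costs, each multiplied by the expected bias on its day. Hence $V(v,h)\le m(h)d(v)$, which gives $X_i\le m(h_i)D_i$. Since $m\le b$, the right side of \eqref{eq:choice} is at most $b\,d(v)$, which gives $X_i\le bD_{i-1}$.
\end{proof}

\section{The Cost Ratio: A Bound Via a Grain of Truth}

\xhdr{Good days and bad days}
We begin by solving the example from the introduction. There are two levels, with biases $1$ and $b$, and in truth every day is bad. The self-model is arbitrary. Let $q_i$ be the probability that the agent assigns to day $i$ being good after $i-1$ bad days.

\begin{theorem}\label{thm:exact}
In this setting, for every $n\ge2$,
\[
R_n(P,Q)=b\prod_{i=2}^{n-1}\frac{1}{1-(1-1/b)\,q_i}.
\]
The supremum is approached on graphs with $n+1$ nodes, however ties are broken.
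\end{theorem}

\begin{proof}
Follow the true history. Lemma \ref{lem:basic} gives $X_1\le b$. Had day $i$ been good, the value of $X$ on that day would have been at least $D_{i-1}\ge X_i/b$. The martingale property therefore gives $X_{i-1}\ge(q_i/b+1-q_i)X_i$. On day $n$ every available edge ends at $t$ and the agent takes the cheapest, so $X_n=X_{n-1}$. This proves the upper bound.

For the lower bound we use the fan of \cite{ko}. It has a path $s=u_1,\dots,u_n$ of zero-cost edges, and an edge of cost $x_i$ from each $u_i$ to $t$. Fix $\mu\in(1,b)$, and set
\[
x_1=1,\qquad x_i=\frac{\mu\,x_{i-1}}{q_i+(1-q_i)\mu}\quad(2\le i\le n-1),\qquad x_n=\mu x_{n-1}.
\]
The $x_i$ are non-decreasing, so $d(u_i)=x_i$. We claim that after $i$ bad days the value at $u_{i+1}$ is $\mu x_i$. This is clear for $i=n-1$. Assume it for $i$, and consider the agent at $u_i$ after $i-1$ bad days. On a bad day she moves on, since $\mu x_i<bx_i$. On a good day her cost is $x_i$, since moving on costs at least $x_{i+1}$. For $i\ge2$, the value at $u_i$ is thus $x_i(q_i+(1-q_i)\mu)=\mu x_{i-1}$, as claimed. So she moves on every day and pays $x_n$, which tends to the stated product as $\mu\to b$.
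\end{proof}

Setting $q_i=1$ gives the naive ratio $b^{n-1}$, and setting $q_i=0$ gives the sophisticated ratio $b$. The uniform prior has $q_i=1/(i+1)$, which gives $\Theta(n^{1-1/b})$.

\xhdr{Arbitrary processes}
We now drop all assumptions on the levels and on $P$. Following Kalai and Lehrer \cite{kl}, we ask only that the agent's beliefs contain a ``grain of truth.''

\begin{theorem}\label{thm:grain}
If $P(h)\le M\,Q(h)$ for all histories of length $n$, then
\[
R_n(P,Q)\le b\,M^{1-1/b}.
\]
For every $b>1$ and $M\ge1$, this is the best bound that holds for all $P$, $Q$ and $n$.
\end{theorem}

The reason is that, under the agent's own beliefs, her cost has a power-law tail. The proof is a stopping argument of Garsia--Neveu type \cite{garsia}.

\begin{lemma}\label{lem:tail}
For all $x\ge1$ we have $\E_Q[(X_n-x)^+]\le(b-1)\,x^{-1/(b-1)}$. Consequently, if $1<p<b/(b-1)$, then $\E_Q[X_i^p]$ is bounded by a constant depending only on $b$ and $p$.
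\end{lemma}

\begin{proof}
Write $H(x)=\E_Q[(X_n-x)^+]$, and let $\tau$ be the first day with $D_\tau>x$. Such a day exists exactly when $X_n>x$, and in that case $X_\tau\le bD_{\tau-1}\le bx$. By optional stopping,
\[
H(x)=\E_Q[X_\tau-x;\ \tau\le n]\le(b-1)\,x\,Q(X_n>x).
\]
The function $H$ is continuous and piecewise linear, with slope $-Q(X_n>x)$. So the inequality says that $x^{1/(b-1)}H(x)$ is non-increasing. Since $H(1)=X_0-1\le b-1$, the first claim follows. The second follows from
\[
\E_Q[X_n^p]=1+pH(1)+p(p-1)\int_1^\infty x^{p-2}H(x)\,dx
\]
and from $\E_Q[X_i^p]\le\E_Q[X_n^p]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:grain}]
With $x=M^{1-1/b}$, Lemma \ref{lem:tail} gives
\[
\E_P[X_n]\le x+M\,\E_Q[(X_n-x)^+]\le x+(b-1)Mx^{-1/(b-1)}=bM^{1-1/b}.
\]
For tightness, apply Theorem \ref{thm:exact} with $q_1=q_n=0$ and with all other $q_i$ equal to $1-M^{-1/(n-2)}$. The true history then has $Q$-probability $1/M$, and the ratio tends to $bM^{1-1/b}$ as $n\to\infty$.
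\end{proof}

In particular, a Bayesian whose prior has an atom at the true distribution has a bounded cost ratio. We turn next to agents who have no such atom.

\section{Agents Who Learn Their Bias}\label{sec:learn}

From now on, the true levels are independent draws from a distribution $\theta$. Let $J$ be the support of $\theta$, let $\theta_{\min}=\min_{j\in J}\theta_j$, and let $\bar b=\sum_j\theta_jb_j$ be the mean bias. Unless marked otherwise, $\|\cdot\|$ is the $\ell_1$ norm.

Assume that $Q(h)>0$ whenever $P(h)>0$. Put $L(h)=P(h)/Q(h)$ for these histories and $L(h)=0$ for all others, and write $L_i=L(h_i)$. Then $L$ is a $Q$-martingale, and $\ln L_n$ is the log-loss regret of the agent's forecasts relative to the truth. We say that $Q$ {\em learns $\theta$ at rate $\lambda\ge0$} if two conditions hold.
\begin{itemize}
\item[(i)] {\em The regret is $\lambda\ln n$.} For every $p>0$ we have $\E_P[L_n^p]\le n^{p\lambda+o(1)}$, and for every $\eps>0$ we have $P(L_n\ge n^{\lambda-\eps})\to1$.
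\item[(ii)] {\em The forecasts settle down.} There is a function $\Delta$ on histories such that $\|Q(\cdot\mid h)-\theta\|\le\Delta(h)$ and $\sum_jQ(j\mid h)\Delta(hj)\le\Delta(h)$ for all $h$. For every $\delta>0$, the probability $P(\Delta(h_n)>\delta)$ is exponentially small in $n$.
\end{itemize}

\begin{theorem}\label{thm:main}
If $Q$ learns $\theta$ at rate $\lambda$, then $R_n(P,Q)=n^{\lambda(1-1/\bar b)+o(1)}$.
\end{theorem}

For a Bayesian, the rate is determined by how much prior mass lies near the truth. Write $\KL(\phi)=\sum_{j\in J}\theta_j\ln(\theta_j/\phi_j)$.

\begin{proposition}\label{prop:bayes}
A Bayesian learns $\theta$ at rate $\lambda$ if her prior satisfies $\pi\{\phi:\KL(\phi)\le\eta\}=\eta^{\lambda+o(1)}$ as $\eta\to0$.
\end{proposition}

Near $\theta$, the divergence $\KL(\phi)$ is comparable to $\sum_{j\in J}(\phi_j-\theta_j)^2+\sum_{j\notin J}\phi_j$. So a Dirichlet prior with parameters $\alpha_1,\dots,\alpha_k$ has
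\[
\lambda=\frac{|J|-1}{2}+\sum_{j\notin J}\alpha_j .
\]
If $\theta$ has full support, any prior with a positive continuous density has $\lambda=(k-1)/2$.

This last value cannot be beaten. Rissanen \cite{rissanen} showed that for every $Q$ and Lebesgue-almost every $\theta$, we have $\limsup_n\E_P[\ln L_n]/\ln n\ge(k-1)/2$. By Jensen's inequality and (i), the left side is at most $\lambda$. Thus for almost every $\theta$, the exponent $\frac{k-1}{2}(1-1/\bar b)$ is the least that any of these learners can achieve.

We prove the two halves of Theorem \ref{thm:main}, then discuss the role of ties, and finish with the proof of Proposition \ref{prop:bayes}.

\xhdr{The Upper Bound}
Once the agent's forecasts are close to $\theta$, Lemma \ref{lem:basic} keeps $X$ above roughly $1/\bar b$ times its peak. We use this to build a potential that is comparable to $X$ and that grows no faster than $L^\gamma$, for $\gamma$ just above $1-1/\bar b$. The difficulty is that $X$ can jump by a constant factor in one day. We handle such jumps by giving the potential a concave kink.

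Fix $\gamma\in(1-1/\bar b,\,1)$, and choose $\bar b<\sigma<\rho$ with $1-1/\rho<\gamma$. Let $\delta>0$ be a small constant, with $\delta\le\theta_{\min}/2$ and $\bar b+b\delta\le\sigma$. Put $i_0=\lceil\ln^2n\rceil$, and let $\tau$ be the first day $i\ge i_0$ with $\Delta(h_i)>\delta$. For $i\ge i_0$, let $S_i=\max_{i_0\le l\le i}X_l$.

\begin{quote}
{\em (A) If $i_0\le i<\tau$, then $X_{i+1}\ge S_i/\sigma$ whatever the next level is.}
\end{quote}

Indeed, (ii) implies $m(h)\le\bar b+b\Delta(h)$. So $X_l\le\sigma D_l\le\sigma D_i$ for $i_0\le l\le i$, while $X_{i+1}\ge D_i$.

It follows that $S_i/\sigma\le X_i\le S_i$ for $i_0\le i\le\tau$. On these days define
\[
\Phi_i=S_i^{\,1-\gamma}\,(X_i-S_i/\rho)^\gamma ,
\]
so that $(1/\sigma-1/\rho)^\gamma S_i\le\Phi_i\le S_i$.

\begin{quote}
{\em (B) If $\delta$ is small enough, then $\Phi_iL_i^{-\gamma}$, started at $i_0$ and stopped at $\tau$, is a supermartingale under $P$.}
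\end{quote}

To prove (B), fix $h_i$ with $i_0\le i<\tau$, and rescale so that $S_i=1$. Write $x=X_i$ and $q_j=Q(j\mid h_i)$, and let $x_j$ be the value of $X_{i+1}$ when the next level is $j$. Then $\sum_jq_jx_j=x$, and every $x_j$ is at least $1/\sigma$. We have $\Phi_i=\psi(x)$, and the next value of the potential is $\psi(x_j)$, where
\[
\psi(y)=\begin{cases}(y-1/\rho)^\gamma& \text{for } 1/\sigma\le y\le1,\\ y\,(1-1/\rho)^\gamma&\text{for } y\ge1.\end{cases}
\]
We must show that
\begin{equation}\label{eq:step}
\sum_{j\in J}\theta_j\,(q_j/\theta_j)^\gamma\,\psi(x_j)\le\psi(x).
\end{equation}
Since $\gamma>1-1/\rho$, the slope of $\psi$ drops strictly at $y=1$. Hence $\psi$ is concave, and there is a constant $\kappa>1$ such that $\psi(y)\le(y-1/\rho)^\gamma$ for all $y\le\kappa$.

Suppose first that $x_j\le\kappa$ for all $j\in J$. By Jensen's inequality, the left side of \eqref{eq:step} is at most
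\[
\Big(\sum_{j\in J}q_j(x_j-1/\rho)\Big)^\gamma\le(x-1/\rho)^\gamma=\psi(x).
\]

Suppose instead that $x_j>\kappa$ for some $j\in J$. Take the tangent to $\psi$ at $x\le1$, using the left derivative if $x=1$. It lies above $\psi$ everywhere. On $[\kappa,\infty)$ it does so by at least a constant $a>0$, namely $\kappa-1$ times the drop in slope. Since $q_j\ge\theta_{\min}/2$ and $\psi(x)\le1$, we get
\[
\sum_{l=1}^kq_l\,\psi(x_l)\le\psi(x)-aq_j\le(1-a\theta_{\min}/2)\,\psi(x).
\]
For each $l\in J$ we also have $\theta_l(q_l/\theta_l)^\gamma\le\Lambda q_l$, where
\[
\Lambda=\frac{\theta_{\min}}{\theta_{\min}-\delta}.
\]
So \eqref{eq:step} holds once $\delta$ is small enough that $\Lambda(1-a\theta_{\min}/2)\le1$. This proves (B).

It remains to deal with the first $i_0$ days and with atypical histories. Fix $p\in(1,b/(b-1))$, and let $p'$ be its conjugate exponent. By H\"older's inequality and Lemma \ref{lem:tail}, every non-negative function $F$ of $h_i$ satisfies
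\begin{equation}\label{eq:holder}
\E_P[X_iF]=\E_Q[X_iL_iF]\le O(1)\cdot\E_Q[(L_iF)^{p'}]^{1/p'}.
\end{equation}
Fix $\eps>0$, and let $\mathcal G$ be the event that $\tau>n$ and $L_n\le n^{\lambda+\eps}$. By (B), and since $\Phi_{i_0}\le X_{i_0}$,
\[
\E_P[X_n;\mathcal G]\le O\big(n^{\gamma(\lambda+\eps)}\big)\cdot\E_P[X_{i_0}L_{i_0}^{-\gamma}].
\]
By \eqref{eq:holder}, the last factor is $O\big((1+\E_P[L_{i_0}^{p'-1}])^{1/p'}\big)$. By (i), this is polynomial in $i_0$, and hence $n^{o(1)}$.

The complement $\mathcal G^c$ has probability $n^{-\omega(1)}$, by (ii) and by Markov's inequality applied to high moments of $L_n$. So \eqref{eq:holder} and the Cauchy--Schwarz inequality give
\[
\E_P[X_n;\mathcal G^c]\le O(1)\cdot\big(\E_P[L_n^{2p'-2}]\,P(\mathcal G^c)\big)^{1/(2p')}=o(1).
\]
None of these bounds depends on the graph or the equilibrium. Letting $\eps\to0$ and $\gamma\to1-1/\bar b$ proves the upper bound.

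\xhdr{A Task with Two Prices}
For the lower bound we may assume $\bar b>1$. We first build a small task whose expected cost can be made to differ by a factor close to $\bar b$, according to how the agent's later selves break ties.

Let $\ast$ be the largest level in $J$, so that $b_\ast>1$, and put
\[
\rho_\ast=1+(b_\ast-1)\theta_\ast>1 .
\]
A {\em switch} is a two-day task with two routes. One costs $1$ today and nothing tomorrow, and the other costs nothing today and $b_\ast$ tomorrow. Levels below $\ast$ pay today and levels above $\ast$ defer, while level $\ast$ is indifferent. We call the switch {\em lenient} if level $\ast$ pays today and {\em harsh} if it defers. An equilibrium may {\em set} each switch either way, as any function of the history. The value of a switch at history $h$ is
\begin{equation}\label{eq:switch}
1\pm O(\Delta(h))\ \text{ if it is lenient},\qquad \rho_\ast\pm O(\Delta(h))\ \text{ if it is harsh}.
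\end{equation}

To go from $\rho_\ast$ up to $\bar b$, we get the agent to defer a payment at every level, and at the highest price that level will accept. Switches punish her for choosing a price meant for another level. This is similar in spirit to full surplus extraction \cite{crm}, and to the use of multiple equilibria as threats in finitely repeated games \cite{bk}.

\begin{lemma}\label{lem:gadget}
For every $\rho<\bar b$ there are a constant $C$ and a task graph $U$, containing switches, with the following property. The switches have a lenient pattern of settings, under which the value of $U$ at any history $h$ is at most $1+C\Delta(h)$. They also have a harsh pattern, under which the value is at least $\rho-C\Delta(h)$.
\end{lemma}

\begin{proof}
Choose $0<\eta<\min(1,\bar b-1,\bar b-\rho)$, and choose $K$ with $(\rho_\ast-1)K>b$. Put $M_l=K+l(\bar b-\eta)$, so that $M_l\ge K+l$. Take $r$ large enough that $M_r\ge\rho(K+r)$.

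The graph has nodes $u_r,\dots,u_0$ and starts at $u_r$. At $u_0$ there is a lenient switch with its costs scaled by $K$. For $l\ge1$, node $u_l$ has a {\em main edge} of cost $1$ to $u_{l-1}$. For each $j\in J$ it also has a zero-cost edge to a {\em side switch} $(l,j)$, whose costs are scaled by
\[
y_{l,j}=M_{l-1}+b_j-\eta>M_{l-1}.
\]
In the lenient pattern, all side switches are harsh. In the harsh pattern, side switch $(l,j)$ is lenient exactly when the agent left $u_l$ on a day of level $j$.

We show by induction on $l$ that $V(u_l,h)\le K+l+O(\Delta(h))$ in the lenient pattern, and that $V(u_l,h)\ge M_l-O(\Delta(h))$ in the harsh pattern. The case $l=0$ is \eqref{eq:switch}. All values are bounded by constants, so we may assume that $\Delta(h)$ is below any fixed positive constant. Levels outside $J$ have total probability at most $\Delta(h)$, so they contribute $O(\Delta(h))$. For $j\in J$, condition (ii) gives $\Delta(hj)\le\Delta(h)/Q(j\mid h)=O(\Delta(h))$. We may therefore ignore the error terms in the following comparisons, each of which has a constant margin.

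Consider a day of level $j\in J$ at $u_l$. Any harsh side switch there has value at least $\rho_\ast M_{l-1}>M_{l-1}+b$.
\begin{itemize}
\item In the lenient pattern, the main edge has perceived cost at most $b+K+l-1\le M_{l-1}+b$. She takes it, and her expected cost is at most $K+l$.
\item In the harsh pattern, the main edge has perceived cost at least $b_j+M_{l-1}=y_{l,j}+\eta$. Side switch $(l,j)$ has value $y_{l,j}$, and the other side switches are harsh. She takes $(l,j)$. Averaging over $j$ gives $\sum_j\theta_jy_{l,j}=M_l$.
\end{itemize}
This completes the induction. Dividing all costs by $K+r$ gives $U$.
\end{proof}

\xhdr{The Lower Bound}
The graph will ask the agent to report her level each day, at no cost. At the end it charges her a bill that grows with the peak of $L$ along her reports. She would like to misreport and keep the bill low, but doing so makes the final task harsh. We let the bill grow as fast as this threat allows.

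Fix $\gamma\in(0,1-1/\bar b)$, and choose $\rho$ with $1/(1-\gamma)<\rho<\bar b$. Take $U$ and $C$ from Lemma \ref{lem:gadget}. Choose $\delta\in(0,\theta_{\min})$ small enough that, with $\Lambda=\theta_{\min}/(\theta_{\min}-\delta)$ as before,
\begin{equation}\label{eq:delta}
\frac{(1+C\delta)\,\Lambda}{1-\gamma}<\rho-C\delta .
\end{equation}
By (ii) there is a history $g$, of length $i_0$ independent of $n$, such that the event
\[
\mathcal E=\{h_{i_0}=g,\ \text{ and }\Delta(h_i)\le\delta\text{ for all }i\ge i_0\}
\]
has positive probability under $P$. For a history $h_i$ extending $g$, define the {\em bill}
\[
A(h_i)=\max\big\{(L(h_l)/L(g))^\gamma:\ i_0\le l\le i,\ \Delta(h_l)\le\delta\big\}.
\]
It starts at $1$, never decreases, and increases only on days with $\Delta\le\delta$. We abbreviate $A_i=A(h_i)$ and $\Delta_i=\Delta(h_i)$.

Let $T$ be $n$ minus the depth of $U$. The graph begins with a path of $i_0$ zero-cost edges leading to a node $[g]$. It has a node $[h]$ for each history $h$ that extends $g$ and has length at most $T$, with zero-cost edges from $[h]$ to each $[hj]$. At each node $[h]$ with $h$ of length $T$ we attach a copy of $U$ scaled by $A(h)$. This copy uses the lenient pattern if the actual history of the first $T$ days is $h$, and the harsh pattern otherwise. Take any equilibrium with these settings. Since the edges of the tree are free, the agent always moves to a child of least value.

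\begin{quote}
{\em (C) If $h_i$ extends $g$ and $\Delta_i\le\delta$, then $V([h_i],h_i)\le\dfrac{1+C\delta}{1-\gamma}\,A_i$.}
\end{quote}

Reporting truthfully is always an option, so backward induction gives
\[
V([h_i],h_i)\le\E_Q[A_T(1+C\Delta_T)\mid h_i].
\]
Since $\Delta$ is a $Q$-supermartingale, and $A$ increases only when $\Delta\le\delta$,
\[
\E_Q[A_T\Delta_T\mid h_i]\le A_i\Delta_i+\sum_{l=i+1}^T\E_Q[(A_l-A_{l-1})\Delta_l\mid h_i]\le\delta\,\E_Q[A_T\mid h_i].
\]
Moreover $(L_i/L(g))^\gamma\le A_i$. The maximal inequality for the non-negative martingale $L$ then gives $Q(A_T>uA_i\mid h_i)\le u^{-1/\gamma}$ for all $u\ge1$. Integrating over $u$ yields $\E_Q[A_T\mid h_i]\le A_i/(1-\gamma)$, and (C) follows.

\begin{quote}
{\em (D) On the event $\mathcal E$, the agent reports truthfully on every day $i$ with $i_0<i\le T$.}
\end{quote}

Suppose she has been truthful before day $i$. Since $\Delta_{i-1}\le\delta$, we have $L_i\le\Lambda L_{i-1}$ and $(L_{i-1}/L(g))^\gamma\le A_{i-1}$. Hence $A_i\le\Lambda A_{i-1}$. By (C), the truthful child has value at most $(1+C\delta)\Lambda A_{i-1}/(1-\gamma)$. Below any other child, every copy of $U$ is harsh and has scale at least $A_{i-1}$. Such a child has value at least
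\[
A_{i-1}\,\E_Q[\rho-C\Delta_T\mid h_i]\ge(\rho-C\delta)A_{i-1}.
\]
By \eqref{eq:delta} she strictly prefers the truthful child, which proves (D).

So on $\mathcal E$ she reaches $[h_T]$ and pays $\Omega(A_T)=\Omega(L_T^\gamma)$. By (i), for every $\eps>0$ and all large $n$, the event that $\mathcal E$ occurs and $L_T\ge T^{\lambda-\eps}$ has probability at least $P(\mathcal E)/2$. On the other hand, (C) gives $d(s)\le V([g],g)=O(1)$. Hence $R_n(P,Q)=\Omega(n^{\gamma(\lambda-\eps)})$. Letting $\eps\to0$ and $\gamma\to1-1/\bar b$ completes the proof of Theorem \ref{thm:main}. \qed

\xhdr{Removing the Ties}
The lower bound selected an equilibrium by setting switches. We now show that the graph itself can set a switch, by using a quadratic scoring rule \cite{brier} to read the agent's forecast. We will need this again in the next section.

\begin{lemma}\label{lem:strict}
Let $0<\eta\le1$, and let $\mathcal F$ be a finite set of forecasts, each labeled lenient or harsh. There is a task graph $W$ of depth $3$, with shortest path cost in $[1,1+\eta]$, such that the following holds for every self-model and every equilibrium. Suppose the agent starts $W$ on a day of level $j$, with forecast $\phi$ for the next day. Then the total she expects to pay in $W$ is
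\begin{itemize}
\item within $\eta$ of $1$, if $j<\ast$, or if $j=\ast$ and $\phi$ is a lenient member of $\mathcal F$;
\item within $\eta$ of $b_\ast$, if $j>\ast$, or if $j=\ast$ and $\phi$ is a harsh member of $\mathcal F$.
\end{itemize}
\end{lemma}

\begin{proof}
By adding forecasts to $\mathcal F$, we may assume that both labels occur. For each $\chi\in\mathcal F$ we build a two-day {\em menu} with $k$ routes. Route $l$ has total cost
\[
f_l=K+4l+\|\chi\|_2^2-2\chi_l ,
\]
which is strictly increasing in $l$. Of this, $c_l$ is paid on the first day and the rest on the second, where
\[
c_k=0,\qquad c_l-c_{l+1}=\frac{f_{l+1}-f_l}{(b_l+b_{l+1})/2-1}.
\]
The constant $K$ is the same for all menus, and is large enough that all edge costs are non-negative. Level $j$ perceives route $l$ as costing $f_l+(b_j-1)c_l$. It therefore strictly prefers route $l+1$ to route $l$ when $j>l$, and strictly prefers route $l$ when $j\le l$. So level $j$ takes route $j$. Under forecast $\phi$, the value of menu $\chi$ is thus $\|\chi-\phi\|_2^2$ plus a term that does not depend on $\chi$.

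Scale all menus by a common factor, so that every route costs less than $\eta$ and less than the smallest gap between two biases. The start of $W$ has one edge to each menu. For a lenient $\chi$ this edge costs $1$. For a harsh $\chi$ it costs $0$, and we add $b_\ast$ to the last edge of every route in that menu. Levels below $\ast$ choose a lenient menu, and levels above $\ast$ choose a harsh one. Level $\ast$ compares only the scores, so it chooses $\chi=\phi$ when $\phi\in\mathcal F$.
\end{proof}

Call a self-model {\em separating} if distinct histories of equal length lead to distinct forecasts.

\begin{proposition}\label{prop:strict}
If $Q$ is separating and learns $\theta$ at rate $\lambda$, then there are task graphs of depth at most $n$ on which every equilibrium has cost ratio $n^{\lambda(1-1/\bar b)-o(1)}$ or more.
\end{proposition}

\begin{proof}
In the lower bound, each switch is reached on a fixed day, and its setting is a function of the preceding history $h$. Replace it by a graph $W$ from Lemma \ref{lem:strict}, labeling each forecast $Q(\cdot\mid h\ast)$ with the setting required for $h$. These forecasts are distinct, so the labels are well defined. Now \eqref{eq:switch} holds in every equilibrium, with $\Delta+\eta$ in place of $\Delta$. The function $\Delta+\eta$ is also a $Q$-supermartingale, and the constant $C$ of Lemma \ref{lem:gadget} does not depend on this $\eta$. If we take $\eta=\delta/2$, the event $\mathcal E$ defined with $\Delta+\eta$ still has positive probability for a suitable $g$. The argument used nothing about the equilibrium beyond \eqref{eq:switch}, so it applies unchanged.
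\end{proof}

Any learner whose forecasts have full support can be made separating by an arbitrarily small perturbation. Let $a_i=\eps2^{-i}$ with $\eps\le1$, and change the forecast probabilities after each history of length $i$ by factors in $[e^{-a_i},e^{a_i}]$, so that the forecasts become distinct. This changes $L$ by a bounded factor, and (ii) holds with $e^{2a_i}(\Delta(h_i)+2a_i)$ in place of $\Delta(h_i)$. The rate $\lambda$ is therefore unchanged.

\xhdr{Bayesian Learners}
The remaining estimates are of a standard kind \cite{schwartz,cb}, and we include them for completeness.

\begin{proof}[Proof of Proposition \ref{prop:bayes}]
Let $P_\phi$ be the law of independent draws from $\phi$, so that $1/L_n=\int(P_\phi(h_n)/P(h_n))\,d\pi(\phi)$. Those $\phi$ with $\KL(\phi)=\infty$ have $P_\phi(h_n)=0$ once every level in $J$ has appeared, so they satisfy \eqref{eq:far} below trivially. For the other $\phi$, put $u_j=\ln(\theta_j/\phi_j)$ for $j\in J$. Then $\sum_{j\in J}\theta_j(e^{-u_j}-1+u_j)\le\KL(\phi)$, and each term of this sum is $\Omega(\min(u_j^2,|u_j|))$. Hence
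\begin{equation}\label{eq:u}
|u_j|=O\big(\KL(\phi)+\sqrt{\KL(\phi)}\,\big).
\end{equation}
Let $\hat\theta$ be the empirical distribution of $h_n$. We have $P_\phi(h_n)/P(h_n)=\exp(-n\sum_j\hat\theta_ju_j)$. So by \eqref{eq:u} there is a constant $a>0$ such that, for all $\eta\in(0,1]$,
\begin{equation}\label{eq:far}
\|\hat\theta-\theta\|\le a\sqrt\eta\ \text{ and }\ \KL(\phi)\ge\eta\quad\Longrightarrow\quad P_\phi(h_n)/P(h_n)\le e^{-n\eta/2}.
\end{equation}

For the moments in (i), let $B=\{\phi:\KL(\phi)\le1/n\}$. By Jensen's inequality, $L_n^p$ is at most $\pi(B)^{-p}$ times the $\pi$-average of $(P(h_n)/P_\phi(h_n))^p$ over $B$. For $\phi\in B$, \eqref{eq:u} shows that this last quantity has $P$-expectation
\[
\Big(\sum_j\theta_je^{pu_j}\Big)^n=(1+O(1/n))^n=O(1).
\]
Thus $\E_P[L_n^p]\le n^{p\lambda+o(1)}$.

For the second half of (i), take $\eta=n^{\eps-1}$ with $\eps\in(0,1)$. The part of $1/L_n$ coming from $\{\KL\le\eta\}$ has $P$-expectation at most $\pi\{\KL\le\eta\}=n^{-\lambda(1-\eps)+o(1)}$. So with probability tending to $1$ it is at most $n^{-\lambda(1-\eps)+\eps}$. By \eqref{eq:far} and Chebyshev's inequality, the remaining part is at most $e^{-n^\eps/2}$ with probability tending to $1$. Since $\eps$ is arbitrary, (i) follows.

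For (ii), let $\Delta(h)$ be the posterior mean of $\|\phi-\theta\|$. This is a $Q$-martingale, and it bounds $\|Q(\cdot\mid h)-\theta\|$ by convexity. Given $\delta\in(0,1]$, put $\eta=\delta^2/8$. By Pinsker's inequality, $\|\phi-\theta\|>\delta/2$ implies $\KL(\phi)\ge\eta$. Except with exponentially small probability, we have $\|\hat\theta-\theta\|\le a\sqrt\eta$ by Hoeffding's inequality and $L_n\le e^{n\eta/4}$ by Markov's. In that case \eqref{eq:far} shows that such $\phi$ have total posterior mass at most $e^{-n\eta/4}$. So $\Delta(h_n)\le\delta$ for large $n$.
\end{proof}

\section{Learning Without Foresight}

The agents considered so far know that their future selves will have seen more evidence. A common alternative, known as anticipated utility \cite{kreps}, has the agent treat her current estimate as final. We now show that this change destroys the guarantee.

A {\em plug-in learner} forms an estimate $\hat\theta(h_i)$ on day $i$, after seeing that day's level. She then takes the step prescribed by some equilibrium of the self-model whose forecast is always $\hat\theta(h_i)$. Let $\Theta_i$ be the set of estimates that have positive probability on day $i$. We say that she {\em keeps revising} if $\Theta_i$ and $\Theta_{i+1}$ are disjoint for all $i$.

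The standard example is Laplace's rule $\hat\theta_j=(N_j+1)/(i+k)$, where $N_j$ counts the days of level $j$. This is exactly the forecast of a Bayesian with a uniform prior. It keeps revising, because $i+k$ and $i+k+1$ are coprime and the numerators are smaller than the denominators.

\begin{theorem}\label{thm:plugin}
Suppose that $\bar b>1$, and that a plug-in learner keeps revising and has estimates converging to $\theta$ almost surely. For every $\mu\in(1,\rho_\ast)$ there are task graphs of depth $n$ on which her cost ratio is $\Omega(\mu^n)$, however ties are broken. If her bias is $b_\ast$ on every day, her worst-case cost ratio is $(b_\ast+o(1))^n$, the same exponential rate as for a naive agent.
\end{theorem}

\begin{proof}
We offer the agent an exit each day. Under today's estimate, today's exit will look expensive and tomorrow's will look cheap.

Let $W_i$ be given by Lemma \ref{lem:strict}, with $\Theta_i$ labeled harsh and $\Theta_{i-1}$ labeled lenient. Consider an estimate $\phi\in\Theta_i$ with $\|\phi-\theta\|\le\delta$. Under the constant self-model $\phi$, the value of $W_i$ is at least $\rho_\ast-b\delta-\eta$, and the value of $W_{i+1}$ is at most $1+b\delta+\eta$. Choose $\delta$ and $\eta$ so that
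\[
\mu\,(1+b\delta+\eta)<\rho_\ast-b\delta-\eta .
\]
Choose $i_0\ge2$ so that, with probability at least $1/2$, all estimates from day $i_0$ onward are within $\delta$ of $\theta$.

The graph has a path $s=u_1,\dots,u_{n-3}$ of zero-cost edges. For each $i\ge i_0$, it has a zero-cost edge from $u_i$ to a copy of $W_i$ scaled by $\mu^i$. Thus $d(s)=O(1)$. Suppose the agent is at $u_i$ on day $i$, where $i_0\le i<n-3$, and that her estimate is within $\delta$ of $\theta$. Exiting now has value at least $\mu^i(\rho_\ast-b\delta-\eta)$. All edges out of $u_{i+1}$ are free, so she expects tomorrow's self to take one of least value. Moving on therefore has value at most $\mu^{i+1}(1+b\delta+\eta)$, and she moves on. With probability at least $1/2$ she reaches $u_{n-3}$ and pays at least $\mu^{n-3}$.

If her bias is constant, then $\rho_\ast=b_\ast$. For the matching upper bound, let $m_i$ be the mean bias under her day-$i$ estimate. Inequality \eqref{eq:choice} and Lemma \ref{lem:basic}, applied to that day's self-model, give $D_i\le\max(b_\ast,m_i)D_{i-1}$. Since $m_i\to b_\ast$, we get $D_n\le(b_\ast+o(1))^n$.
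\end{proof}

Learning of this kind can be exponentially worse than no learning at all. Suppose there are only good and bad days, and that bad days have probability $q\in(0,1/b)$. A naive agent then has cost ratio at most $K=(1-q)/(1-bq)$, in line with the results of \cite{gilp} for light-tailed biases. To see this, let $(v,w)$ be the edge she takes on a good day, which begins a shortest path. By induction and her choice on a bad day, her expected cost from $v$ is at most
\[
(1-q)\big(c(v,w)+Kd(w)\big)+qK\big(b\,c(v,w)+d(w)\big)=K\,d(v).
\]
The same agent has an exponential cost ratio once she starts planning with Laplace's rule as a plug-in estimate.

\section{Conclusion and Open Questions}

We have extended the worst-case theory of time-inconsistent planning to agents who are uncertain about their own bias. Between the constant loss of sophistication and the exponential loss of naivete there is a polynomial regime, whose exponent is set by the agent's regret in forecasting herself and by her mean bias. An agent is protected by giving the truth some weight and by anticipating what she will learn. Accuracy without that foresight does not protect her.

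Several questions remain open.
\begin{enumerate}
\item The forecasts of an unperturbed Bayesian depend only on how often each level has occurred, so she is not separating. When her bias is truly random, our lower bound for her selects an equilibrium. What is her exponent if the bound must hold in every equilibrium?
\item The graphs in Proposition \ref{prop:strict} have depth at most $n$ but exponentially many nodes. Can the same exponent be forced in every equilibrium on graphs of polynomial size?
\item Our agent observes her bias every day. If she could infer it only from her own past choices, as in \cite{ali}, the graph would also control how much she learns. How large can the cost ratio then be?
\item In the reward model of \cite{ko}, the agent may abandon the task. Does a grain of truth limit the effort she wastes before quitting, and how should a designer place deadlines for an agent who is still learning?
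\end{enumerate}

\end{document}
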